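\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\subpart}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Bz}{\mathsf{B}_0}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Box complexes, categorical products,\\ and the coindex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is topologically $t$-chromatic if its box complex $\Bz(G)$ receives a
$\Z_2$-map from the sphere $S^{t-1}$. We prove the analogue of Hedetniemi's conjecture
for this notion: the categorical product of two topologically $t$-chromatic graphs is
topologically $t$-chromatic. The proof composes two maps between suspensions in place of
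multiplying them. It also yields the bound
$\chi(G\times H)\ge\min\{\coind\Bz(G),\ind\Bz(H)\}+1$, which can exceed the earlier
bounds of this kind by an arbitrary amount.
\end{abstract}

\section{Introduction}

Lov\'asz's solution of Kneser's problem~\cite{L} led to a hierarchy of lower bounds for the
chromatic number, most of them invariants of two box complexes $\B(G)$ and
$\Bz(G)$~\cite{MZ,DM}. Following Simonyi and Tardos~\cite{ST}, a graph $G$ is called
\emph{topologically $t$-chromatic} if $\coind\Bz(G)\ge t-1$. This condition forces
$\chi(G)\ge t$, and it is the hypothesis of their Zig-zag Theorem. Hedetniemi
conjectured that $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$ for the categorical product.
The conjecture was refuted by Shitov~\cite{Sh}, and Raanes~\cite{R} has given counterexamples
even to its weak form. It is therefore of interest to know which of the lower bounds do obey
such a product formula.

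Simonyi and Zsb\'an~\cite{SZ} proved the formula for $\coind\B(G)$. Daneshpajouh, Karasev, and
Volovikov~\cite{DKV} proved it for the cohomological height, and for the index when one
factor is a sphere. The relation between the formula for the index and Hedetniemi's
conjecture is studied by Matsushita~\cite{Ma} and Wrochna~\cite{W}; a survey is given
in~\cite{DM}. To our knowledge the formula for $\coind\Bz(G)$, which says that products of
topologically $t$-chromatic graphs are topologically $t$-chromatic, has remained open. It does
not reduce to the theorem of Simonyi and Zsb\'an, since the two coindices are not determined by
one another~\cite{STV} and can be arbitrarily far apart~\cite{D}. Moreover, $\B$ takes products
of graphs to products of spaces up to homotopy, while $\Bz$ does not.

In section~\ref{sec:product} we prove this formula. It is a special case of the following
statement: if $\Bz(K)$ maps equivariantly to $\Bz(G)$ and to $\Bz(H)$, then it maps equivariantly
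to $\Bz(G\times H)$. The argument is short and elementary, and the maps that it needs are written
down in section~\ref{sec:polar}. In section~\ref{sec:bound} we deduce that $\chi(G\times H)\ge t$
whenever $G$ is topologically $t$-chromatic and $\ind\Bz(H)\ge t-1$, and we compare this with
the bounds that follow from~\cite{DKV}. Section~\ref{sec:groups} extends the product formula to
iterated suspensions and to all finite groups.

\section{Preliminaries}
This section sets up the notation. Background can be found in~\cite{M} and~\cite{DM}.

\subpart{Graphs}
Graphs are finite and simple. Unless stated otherwise, they have at least one edge. The
\emph{categorical product} $G\times H$ has node set $V(G)\times V(H)$. Its nodes $(u,u')$ and
$(v,v')$ are adjacent if $uv\in E(G)$ and $u'v'\in E(H)$. Both projections are homomorphisms, so
$\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$.

\subpart{$\Z_2$-spaces}
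By a \emph{$\Z_2$-space} we mean a nonempty compact Hausdorff space with a continuous involution
$\nu$ that has no fixed point. Spheres carry the antipodal action and products carry the diagonal
action. A \emph{$\Z_2$-map} is a continuous map that commutes with the involutions. We write
$X\to Y$ if such a map exists, and we put
\[
 \ind X=\min\{n : X\to S^n\},\qquad \coind X=\max\{n : S^n\to X\}.
\]
The \emph{height} $\hgt X$ of a finite free $\Z_2$-complex is the largest $n$ with $w^n\ne0$, where
$w\in H^1(X/\Z_2;\Z_2)$ classifies the double cover. All three invariants are monotone under
$\Z_2$-maps, and $\coind X\le\hgt X\le\ind X$.

\subpart{Suspension}
The \emph{suspension} $\Sigma X$ arises from $X\times[-1,1]$ by collapsing $X\times\{1\}$ to a
point $N$ and $X\times\{-1\}$ to a point $S$, the \emph{poles}. The class of $(x,t)$ is denoted by
$[x,t]$, and $t$ is its \emph{level}. With $\nu[x,t]=[\nu x,-t]$ the suspension is a $\Z_2$-space.
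It is path connected. A $\Z_2$-map $X\to Y$ induces a $\Z_2$-map $\Sigma X\to\Sigma Y$.

\subpart{Box Complexes}
The complex $\Bz(G)$ has vertex set $V(G)\times\{+,-\}$. Its simplices are the sets
$(U\times\{+\})\cup(U'\times\{-\})$ such that every node of $U$ is adjacent to every node of $U'$;
one of the two sets may be empty. This definition makes sense for edgeless graphs too. The
subcomplex $\B(G)$ consists of the simplices for which $U$ has a common neighbor and $U'$ has a common
neighbor. We identify complexes with their realizations. For $p\in\R_{\ge0}^{V(G)}$ let $|p|$
be the sum of the coordinates, and write $p\sim q$ if every node of $\supp p$ is adjacent to every
node of $\supp q$. Then
\[
 \Bz(G)=\{(p,q) : p,q\in\R_{\ge0}^{V(G)},\ p\sim q,\ |p|+|q|=1\},\qquad \nu(p,q)=(q,p).
\]
As in~\cite{CLSW}, we call the parts $\{q=0\}$ and $\{p=0\}$ the \emph{shores}. In $\Bz(G)$ each
shore is a simplex.

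A homomorphism $G\to H$ induces a simplicial $\Z_2$-map $\Bz(G)\to\Bz(H)$. The complex
$\Bz(K_{n+1})$ is the boundary of a cross-polytope, hence $\Z_2$-homeomorphic to $S^n$. It follows that
\begin{equation}\label{eq:basic}
 1\le\coind\Bz(G)\le\ind\Bz(G)\le\chi(G)-1 .
\end{equation}

\section{Collapsed Shores and Polar Maps}\label{sec:polar}

\subpart{The Middle Layer}
Let
\[
 \M(G)=\{(\alpha,\beta) : \alpha,\beta\in\R_{\ge0}^{V(G)},\ \alpha\sim\beta,\ |\alpha|=|\beta|=1\},
 \qquad\nu(\alpha,\beta)=(\beta,\alpha).
\]
This $\Z_2$-space is the usual realization of $\operatorname{Hom}(K_2,G)$. Put
$(\alpha\otimes\alpha')(u,u')=\alpha(u)\alpha'(u')$. If $\alpha\sim\beta$ in $G$ and
$\alpha'\sim\beta'$ in $H$, then $\alpha\otimes\alpha'\sim\beta\otimes\beta'$ in $G\times H$. Thus
$((\alpha,\beta),(\alpha',\beta'))\mapsto(\alpha\otimes\alpha',\beta\otimes\beta')$ is a $\Z_2$-map
\begin{equation}\label{eq:tensor}
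 \M(G)\times\M(H)\to\M(G\times H).
\end{equation}

\subpart{Collapsing the Shores}
Csorba~\cite{C} showed that $\Bz(G)$ is $\Z_2$-homotopy equivalent to $\Sigma\B(G)$. For our main
results a weaker form of this is enough, namely
\begin{equation}\label{eq:collapse}
 \Bz(G)\to\Sigma\M(G)\qquad\text{and}\qquad\Sigma\M(G)\to\Bz(G).
\end{equation}
The first map sends the shore $\{q=0\}$ to $N$, the shore $\{p=0\}$ to $S$, and every other point
$(p,q)$ to
\[
 \bigl[\,(p/|p|,\ q/|q|),\ |p|-|q|\,\bigr].
\]
It is continuous on the shores because the level tends to $\pm1$ there and $\M(G)$ is compact. For the
second map, fix a node $v$ with unit vector $\delta_v$, and set
\[
 e[(\alpha,\beta),t]=
 \begin{cases}
  \bigl((\tfrac12+t)\alpha,\ (\tfrac12-t)\beta\bigr) & \text{if }0\le t\le\tfrac12,\\[2pt]
  \bigl((2-2t)\alpha+(2t-1)\delta_v,\ 0\bigr) & \text{if }\tfrac12\le t\le1.
 \end{cases}
\]
The two lines agree at $t=\frac12$, and the value at $t=1$ is constant. Since $e$ commutes with
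$\nu$ on level $0$, the rule $e\circ\nu=\nu\circ e$ extends it to the negative levels.

\subpart{Polar Maps}
We call a $\Z_2$-map $f:\Sigma A\to\Sigma X$ \emph{polar} if $f(N)=N$, and hence $f(S)=S$. Nothing
is required of the levels of the other points. If there is a $\Z_2$-map $f:\Sigma A\to\Sigma X$, then
there is a polar one. Indeed, choose a path $\gamma:[0,1]\to\Sigma X$ from $f(N)$ to $N$ and
replace $f$ by
\[
 [a,t]\longmapsto
 \begin{cases}
  \gamma(2t-1) & \text{if }t\ge\tfrac12,\\
  f[a,2t] & \text{if }-\tfrac12\le t\le\tfrac12,\\
  \nu\gamma(-2t-1) & \text{if }t\le-\tfrac12.
 \end{cases}
\]

\subpart{Carrying a Parameter}
For $\Z_2$-spaces $W$ and $X$ consider
\[
 \sigma:W\times\Sigma X\to\Sigma(W\times X),\qquad \sigma(w,[x,s])=[(w,x),s].
\]
It is well defined and equivariant, and $\sigma(w,N)=N$ and $\sigma(w,S)=S$ for all $w$. It is
continuous because $W\times X\times[-1,1]\to W\times\Sigma X$ is a continuous surjection of compact
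Hausdorff spaces, hence a quotient map.

Now let $f:\Sigma A\to\Sigma X$ be polar and let $\pi:W\to A$ be a $\Z_2$-map. The expression
$\sigma(w,f[\pi(w),t])$ is continuous on $W\times[-1,1]$. Since $f$ is polar, it equals $N$ for
$t=1$ and $S$ for $t=-1$, whatever $w$ is. So it defines a $\Z_2$-map
\begin{equation}\label{eq:carry}
 f_\pi:\Sigma W\to\Sigma(W\times X),\qquad f_\pi[w,t]=\sigma\bigl(w,f[\pi(w),t]\bigr).
\end{equation}
The map $f_\pi$ applies $f$ and remembers the point $w$ from which it started. In categorical
language, $\sigma$ is a strength for the suspension functor in the sense of Kock~\cite{K}.

\subpart{An example}
Suppose that polar maps $f:\Sigma A\to\Sigma X$ and $g:\Sigma A\to\Sigma Y$ are given. The obvious way
to obtain a point of $\Sigma(X\times Y)$ is to pair $f[a,t]$ with $g[a,t]$. This works only where the two
values have the same level, which typically is a condition of codimension one. We shall use the level of
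$f[a,t]$ as the \emph{input} level for $g$ instead.

Take $A=X=Y=S^0=\{+,-\}$, so that each suspension is a circle made of two meridians. Let both $f$ and $g$
send the meridian $+$ to a path that runs up $+$, down $-$, and up $+$ again. During each of the three
passages of $f$ we run through the whole path of $g$, backwards if $f$ is descending. The result is a
path from $S$ to $N$ in $\Sigma(S^0\times S^0)$ that runs alternately up and down the meridians
\[
 (+,+),\ (+,-),\ (+,+),\quad(-,+),\ (-,-),\ (-,+),\quad(+,+),\ (+,-),\ (+,+).
\]
The speeds of $f$ and $g$ never have to be compared.

\section{The Product Theorem}\label{sec:product}

\begin{theorem}\label{thm:meet}
\leavevmode
\begin{enumerate}
\item[(a)] Let $A$, $X$, $Y$ be $\Z_2$-spaces. Then $\Sigma A\to\Sigma(X\times Y)$ if and only if
$\Sigma A\to\Sigma X$ and $\Sigma A\to\Sigma Y$.
\item[(b)] Let $K$, $G$, $H$ be graphs. Then $\Bz(K)\to\Bz(G\times H)$ if and only if
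$\Bz(K)\to\Bz(G)$ and $\Bz(K)\to\Bz(H)$.
\end{enumerate}
\end{theorem}

The theorem does not say that $\Sigma(X\times Y)$ is a product of $\Sigma X$ and $\Sigma Y$. For
$X=Y=S^0$ it is a graph, whereas $\Sigma X\times\Sigma Y$ is a torus. The proof uses that the source
is itself a suspension.

\begin{proof}
In both parts the ``only if'' direction follows by composing with the projections.

(a) By section~\ref{sec:polar} there are polar maps $f:\Sigma A\to\Sigma X$ and
$g:\Sigma A\to\Sigma Y$. We apply~\eqref{eq:carry} twice: to $f$ with the identity of $A$, and to $g$
with the projection $\pi:A\times X\to A$. This gives $\Z_2$-maps
\[
 \Sigma A\ \xrightarrow{\ f_{\mathrm{id}}\ }\ \Sigma(A\times X)\ \xrightarrow{\ g_\pi\ }\
 \Sigma(A\times X\times Y)\ \longrightarrow\ \Sigma(X\times Y),
\]
where the last one forgets the coordinate in $A$. Explicitly, if $f[a,t]=[x,s]$ and $g[a,s]=[y,r]$,
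then $[a,t]$ is sent to $[(x,y),r]$.

(b) By~\eqref{eq:collapse} we have $\Sigma\M(K)\to\Bz(K)\to\Bz(G)\to\Sigma\M(G)$, and in the same way
$\Sigma\M(K)\to\Sigma\M(H)$. Part~(a), together with~\eqref{eq:tensor} and~\eqref{eq:collapse}, now gives
\[
 \Bz(K)\to\Sigma\M(K)\to\Sigma\bigl(\M(G)\times\M(H)\bigr)\to\Sigma\M(G\times H)\to\Bz(G\times H).
 \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:coind}
All graphs $G$ and $H$ satisfy
\[
 \coind\Bz(G\times H)=\min\{\coind\Bz(G),\ \coind\Bz(H)\}.
\]
Thus $G\times H$ is topologically $t$-chromatic if and only if both $G$ and $H$ are.
\end{theorem}

\begin{proof}
All three coindices are at least $1$ by~\eqref{eq:basic}. For $n\ge1$ apply
Theorem~\ref{thm:meet}(b) to $K=K_{n+1}$, whose box complex is $S^n$.
\end{proof}

The graphs with $\coind\B(G)\ge n$ are those that receive a homomorphism from a suitable Borsuk graph,
and this is how the formula for $\B$ is proved in~\cite{SZ}. For $\Bz$ the implication runs the other
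way: the product formula produces a chain of graphs that plays the role of the Borsuk graphs.

\begin{corollary}
For every $t\ge2$ there is a sequence of graphs and homomorphisms
$T_1\leftarrow T_2\leftarrow\cdots$ such that a graph $G$ is topologically $t$-chromatic if and only
if it receives a homomorphism from some $T_i$.
\end{corollary}

\begin{proof}
List the topologically $t$-chromatic graphs, up to isomorphism, as $G_1,G_2,\dots$ and put
$T_i=G_1\times\dots\times G_i$. Then $T_i$ projects to $G_i$ and to $T_{i-1}$. By
Theorem~\ref{thm:coind} each $T_i$ is topologically $t$-chromatic, and therefore so is every graph
to which it maps.
\end{proof}

\section{A Lower Bound for $\chi(G\times H)$}\label{sec:bound}

For one of the two factors the coindex can be replaced by the index.

\begin{theorem}\label{thm:mixed}
All graphs $G$ and $H$ satisfy
\[
 \chi(G\times H)\ \ge\ \ind\Bz(G\times H)+1\ \ge\ \min\{\coind\Bz(G),\ \ind\Bz(H)\}+1 .
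\]
In particular, $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$ whenever $\chi(G)=\coind\Bz(G)+1$ and
$\chi(H)=\ind\Bz(H)+1$.
\end{theorem}

\begin{proof}
The first inequality is~\eqref{eq:basic}. Let $n\ge1$ be the minimum on the right. We first pass to a
subgraph of $H$ with index exactly $n$; this is a standard device, compare the case of a spherical
factor in~\cite{DKV}. Let $F$ be a graph with at least two nodes, possibly edgeless, and let $v$ be one of
them. Then $\Bz(F)$ is an invariant subcomplex of the join of $\Bz(F-v)$ with the two points $(v,\pm)$.
Hence
\[
 \ind\Bz(F-v)\ \le\ \ind\Bz(F)\ \le\ \ind\Bz(F-v)+1 .
\]
For an edgeless graph $\Bz$ consists of two disjoint simplices and has index $0$. So if we delete the
nodes of $H$ one at a time, we meet an induced subgraph $K$ with $\ind\Bz(K)=n$, and $K$ has an edge.

Now $\Bz(K)\to S^n\to\Bz(G)$, and $\Bz(K)\to\Bz(H)$ by inclusion. Theorem~\ref{thm:meet}(b) gives
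$\Bz(K)\to\Bz(G\times H)$, so that $\ind\Bz(G\times H)\ge n$. The last assertion follows because
$\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$.
\end{proof}

The two results of~\cite{DKV} quoted in the introduction yield
\begin{align}
 \chi(G\times H)&\ge\min\{\hgt\B(G),\ \hgt\B(H)\}+2,\label{eq:old1}\\
 \chi(G\times H)&\ge\min\{\coind\B(G),\ \ind\B(H)\}+2,\label{eq:old2}
\end{align}
and each of these contains the bound of Simonyi and Zsb\'an. Since $\Bz(G)\simeq\Sigma\B(G)$, we have
$\coind\Bz(G)\ge\coind\B(G)+1$ and $\ind\Bz(H)\ge\ind\B(H)$. So Theorem~\ref{thm:mixed} is never more
than $1$ below~\eqref{eq:old2}. We do not know whether the term $\ind\Bz(H)+1$ in its bound can be replaced
by $\ind\B(H)+2$. In the other direction the difference is unbounded.

\begin{theorem}
For every $m\ge3$ there are graphs $G$ and $H$ for which Theorem~\ref{thm:mixed} gives
$\chi(G\times H)\ge m+1$, while the right-hand sides of~\eqref{eq:old1} and~\eqref{eq:old2} are at
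most $3$ for both orders of the factors.
\end{theorem}

\begin{proof}
We use three known results.
\begin{enumerate}
\item[(i)] (Csorba~\cite{C}) Every finite free simplicial $\Z_2$-complex is $\Z_2$-homotopy equivalent to
$\B(F)$ for some graph $F$. For every $F$, the complex $\Bz(F)$ is $\Z_2$-homotopy equivalent to
$\Sigma\B(F)$.
\item[(ii)] (Daneshpajouh~\cite[Theorem~3]{D}) For $m\ge3$ there is a finite free simplicial
$\Z_2$-complex $X$ that is aspherical and has the integral homology of $S^m$.
\item[(iii)] (Stolz~\cite{St}) Let $Y=\R P^{2m-1}$, with the involution induced by multiplication by $i$
on $\mathbb{C}^m$. Then $\ind Y\ge m$.
\end{enumerate}
By~(i), choose graphs with $\B(G)\simeq X$ and $\B(H)\simeq Y$.

The coindices of $X$ and $\Sigma X$ are estimated as in~\cite{D}. The orbit space $X/\Z_2$ is a finite
aspherical complex, so its fundamental group is torsion-free. A $\Z_2$-map $S^2\to X$ would send the
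generator of $\pi_1(\R P^2)$ to an element outside $\pi_1(X)$, which would then have order $2$. Hence
$\coind X\le1$. The space $\Sigma X$ is simply connected and has the homology of $S^{m+1}$. It is
therefore $m$-connected, and $\coind\Bz(G)\ge m+1$.

The orbit space of $Y$ is a lens space with fundamental group $\Z_4$. Its class $w$ is the reduction of a
class with coefficients in $\Z_4$, so $w^2=\operatorname{Sq}^1w=0$. Thus $\coind Y\le\hgt Y\le1$.
On the other hand, $\ind\Bz(H)\ge\ind Y\ge m$ by~(iii).

Consequently each minimum in~\eqref{eq:old1} and~\eqref{eq:old2} is at most $1$, in either order,
and the minimum in Theorem~\ref{thm:mixed} is at least $m$.
\end{proof}

\section{Iterated Suspensions and Other Groups}\label{sec:groups}

Let $\Gamma$ be a nontrivial finite group and let $E_k$ be the join of $k+1$ copies of $\Gamma$. This is a
free $\Gamma$-complex that is $k$-dimensional and $(k-1)$-connected. Let $\coind_\Gamma X$ be the largest
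$n$ for which there is a $\Gamma$-map $E_n\to X$. For $\Gamma=\Z_2$ the join $X*E_k$ is the $(k+1)$-fold
suspension of $X$.

\begin{theorem}
Let $X$ and $Y$ be nonempty finite free $\Gamma$-complexes and let $k\ge0$. Then
\[
 \coind_\Gamma\bigl((X\times Y)*E_k\bigr)=\min\{\coind_\Gamma(X*E_k),\ \coind_\Gamma(Y*E_k)\}.
\]
\end{theorem}

\begin{proof}
Put $Z=E_k$ and let $n$ be the minimum on the right. The projections show that the left side is at most
$n$. It is at least $k$, so we may assume $n>k$. Then $E_n=A*Z$ with $A=E_{n-k-1}$. We denote the points of
a join $W*Z$ by $[w,z,t]$, where $t=0$ gives $W$ and $t=1$ gives $Z$.

Take a $\Gamma$-map $f:A*Z\to X*Z$. The join $X*Z$ is $k$-connected, and $Z$ is free of dimension $k$. So
there is a $\Gamma$-homotopy $h$ from $f|_Z$ to the inclusion of $Z$. Replace $f$ by the map that sends
$[a,z,t]$ to $f[a,z,2t]$ for $t\le\frac12$ and to $h(z,2t-1)$ for $t\ge\frac12$. Now $f$ is the identity on
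$Z$. In the same way we obtain $g:A*Z\to Y*Z$ that is the identity on $Z$.

As before, $\sigma(w,[x,z,s])=[(w,x),z,s]$ defines a $\Gamma$-map
$W\times(X*Z)\to(W\times X)*Z$ for every compact Hausdorff $\Gamma$-space $W$. Given a $\Gamma$-map
$\pi:W\to A$, the expression $\sigma(w,f[\pi(w),z,t])$ is independent of $z$ for $t=0$ and equals $z$ for
$t=1$. It therefore defines a $\Gamma$-map $f_\pi:W*Z\to(W\times X)*Z$, and the same holds for $g$. With
the projection $\pi:A\times X\to A$ we arrive at
\[
 A*Z\ \xrightarrow{\ f_{\mathrm{id}}\ }\ (A\times X)*Z\ \xrightarrow{\ g_\pi\ }\ (A\times X\times Y)*Z\
 \longrightarrow\ (X\times Y)*Z .\qedhere
\]
\end{proof}

\end{document}
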